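\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[round]{natbib}

\def\E{{\rm E}}
\def\P{{\rm P}}
\def\Tn{T^{(n)}}
\def\Tnbar{\bar{T}^{(n)}}
\newcommand{\re}{{\rm e}}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\convp}{\stackrel{p}{\longrightarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Epidemics with preventive rewiring:\\ a short proof of the discontinuity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An SIR epidemic on an Erd\H{o}s-R\'enyi random graph is considered, in which susceptibles may drop or rewire their edges to infectives. Ball and Britton gave one condition under which the fraction infected by a major outbreak jumps at the critical infection rate, and another under which it does not. Chen, Hou and Yao later closed the gap between the two. A short, self-contained proof of the sharp result is given. It rests on the fact that, when the numbers of edges between individuals are Poisson, the epidemic has exactly the law of a homogeneously mixing epidemic defined by Sellke thresholds. The theorem then follows from one random walk and one balance equation, without branching process couplings, bounding epidemics or differential equation approximations. The proof also covers the SI model and gives an explicit lower bound for the jump.
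\end{abstract}

\section{Introduction}
\label{sec:intro}

People who learn that an acquaintance is infectious may avoid that person and seek company elsewhere. The contact network then changes in response to the disease that spreads on it, and the percolation methods available for a fixed network no longer determine the outcome. A simple model of this behaviour is an SIR (susceptible $\to$ infective $\to$ recovered) epidemic in which a susceptible may drop an edge to an infective, or rewire it to a randomly chosen individual. Its initial phase was studied by \citet{BJS16}, and \citet{LBSB18} showed that rewiring can make an outbreak larger.

For an Erd\H{o}s-R\'enyi network, simulations by \citet{JKYJD19} suggested that the fraction infected by a major outbreak need not tend to zero as the infection rate $\lambda$ decreases to its critical value $\lambda_c$. This was proved by \citet{BB22}. Their main result, Theorem 2.4, gives a sufficient condition for such a discontinuity and a sufficient condition for continuity. They conjectured that the first condition is also necessary, which was confirmed by \citet{CHY25}. Both proofs approximate a time-changed Markov chain by differential equations. These equations are singular at the start and the end of the epidemic, and much of the work goes into avoiding or controlling the singularity. For related results on SI epidemics on configuration-model networks, see \citet{DY22} and \citet{CHMY26}.

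In this paper we prove the theorem of Ball and Britton, in its sharp form, by a shorter route. We let the number of edges between two individuals be Poisson rather than Bernoulli, and we reveal only the infections and recoveries. Given this information, the edge counts that still matter remain independent and Poisson, and every susceptible feels the same force of infection. The network can therefore be removed from the problem, exactly and for every population size. What is left is a homogeneously mixing epidemic of the kind constructed by \citet{Sellke83}, in which individuals who are infected later are more infectious. Its force of infection is an explicit function of the accumulated pressure, apart from a small error and one non-negative term, and that term is easily bounded.

Section~\ref{sec:main} contains the model, the theorem, the construction and the two lemmas from which the theorem follows. Section~\ref{sec:comparison} relates the argument to earlier work and Section~\ref{sec:heuristic} explains the criterion informally. All proofs are in Section~\ref{sec:proofs}, which depends only on Section~\ref{sec:main}. We close with a few comments in Section~\ref{sec:conc}.

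\section{The model, results and construction}
\label{sec:main}

\subsection{The network epidemic model with rewiring}
\label{sec:model}

There are $n$ individuals, labelled $0,1,\dots,n-1$. The initial network is $G(n,\mu/n)$, in which each pair is joined independently with probability $\mu/n$. At time $0$ individual $0$ is infective and everyone else is susceptible. Each infective recovers, permanently, at rate $\gamma$. Each edge between an infective and a susceptible transmits the infection at rate $\lambda$ and is broken at rate $\omega$. With probability $1-\alpha$ a broken edge is dropped. With probability $\alpha$ the susceptible keeps its end and attaches the other end to one of the remaining $n-2$ individuals, chosen uniformly. All these events are independent. As in \citet{BB22}, rewiring can create parallel edges, and each of them acts separately.

We fix $\mu>1$, $\omega>0$, $\gamma\ge0$ and $\alpha\in[0,1]$, and take $n>\max(\mu,2)$. The case $\gamma=0$ is the SI model. Let $\Tn$ be the number of individuals ever infected and let $\Tnbar=n^{-1}\Tn$. A \emph{major outbreak} is the event $\{\Tn\ge\log n\}$. The basic reproduction number and the critical infection rate are
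\[
R_0=\frac{\mu\lambda}{\lambda+\omega+\gamma}
\qquad\mbox{and}\qquad
\lambda_c=\frac{\gamma+\omega}{\mu-1},
\]
so $R_0>1$ precisely when $\lambda>\lambda_c$. The phrase \emph{with high probability} means with probability tending to $1$ as $n\to\infty$.

\subsection{Results}
\label{sec:results}

Let
\begin{equation}
\label{equ:kappa}
\kappa=\frac{2\alpha\omega}{\beta},
\qquad\mbox{where}\qquad
\beta=\begin{cases}
\lambda_c\mu & \text{ if } \gamma>0,\\
\lambda_c\mu-\alpha\omega & \text{ if } \gamma=0.
\end{cases}
\end{equation}
Note that $\beta>0$, since $\lambda_c\mu=\lambda_c+\omega+\gamma$. The theorem says that the final size is discontinuous at $\lambda_c$ if and only if $\kappa>1$.

\begin{theorem}
\label{thm:main}
\begin{enumerate}
\item[(a)] Suppose that $\kappa>1$ and let $\tau_0=1-1/\min(\kappa,\mu)>0$. Then, for every $\lambda>\lambda_c$,
\[
\lim_{n\to\infty}\P(\Tnbar>\tau_0 \mid \Tn\ge\log n)=1.
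\]
\item[(b)] Suppose that $\kappa\le1$. Then for each $c>0$ there exists $\lambda_1>\lambda_c$ such that, for every $\lambda\in(\lambda_c,\lambda_1)$,
\[
\lim_{n\to\infty}\P(\Tnbar<c \mid \Tn\ge\log n)=1.
\]
\end{enumerate}
\end{theorem}

\begin{rmk}
\label{rmk:conditions}
For $k=2,3$, the inequality $k\alpha\omega>\lambda_c\mu$ is equivalent to
\begin{equation}
\label{equ:Ck}
\omega(k\alpha-1)>\gamma\quad\mbox{and}\quad\mu>\frac{k\omega\alpha}{\omega(k\alpha-1)-\gamma}.
\end{equation}
Theorem 2.4 of \citet{BB22} asserts discontinuity when~\eqref{equ:Ck} holds with $k=2$, and continuity when~\eqref{equ:Ck} fails with $k=3$. For every $\gamma\ge0$ these hypotheses imply $\kappa>1$ and $\kappa\le1$, respectively, so Theorem~\ref{thm:main} contains both assertions. If $\gamma>0$ then $\kappa>1$ is exactly~\eqref{equ:Ck} with $k=2$, the criterion of \citet{CHY25}, Theorem 1.1. If $\gamma=0$ it is exactly~\eqref{equ:Ck} with $k=3$, the SI criterion of \citet{BB22}, Theorem 2.6.
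\end{rmk}

\subsection{Construction}
\label{sec:construction}

Let
\[
p_0=\frac{\mu}{n-\mu}\qquad\mbox{and}\qquad\rho_n=\frac{\alpha\omega}{n-2}.
\]
The \emph{multigraph epidemic} follows the rules of Section~\ref{sec:model}, except that initially the pairs of individuals are joined by independent ${\rm Po}(p_0)$ (Poisson, with mean $p_0$) numbers of edges. The constant $\rho_n$ is the rate at which a given infective-susceptible edge is rewired to a given third individual.

We now define an epidemic that has no network. Let $Q_0=0$, let the \emph{thresholds} $Q_1,\dots,Q_{n-1}$ be exponential with rate $1$ and let the infectious periods $L_0,\dots,L_{n-1}$ be exponential with rate $\gamma$ (infinite if $\gamma=0$), all independent. Individual $v$ has a \emph{weight} $y_v(t)$, which is zero unless $v$ is infective at time $t$. Put
\begin{equation}
\label{equ:pressure}
y(t)=\sum_v y_v(t),\qquad
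\Lambda(t)=\lambda\int_0^t y(s)\rd s,\qquad
p(t)=p_0+\frac{2\rho_n}{\lambda}\Lambda(t).
\end{equation}
Individual $v$ is infected at the first time $t_v$, if any, at which the \emph{pressure} $\Lambda$ reaches $Q_v$. It is infective during $[t_v,t_v+L_v)$, and on that interval
\begin{equation}
\label{equ:weights}
y_v(t_v)=p(t_v),\qquad y_v'=-(\lambda+\omega)y_v+\rho_n(y-y_v).
\end{equation}
In terms of the multigraph, $p(t)$ will be the conditional mean number of edges between two given susceptibles, and $y_v(t)$ that between the infective $v$ and a given susceptible.

There are at most $2n$ infections and recoveries. Between them, \eqref{equ:weights} is a linear system with non-negative off-diagonal coefficients, so the weights are defined for all $t$ and are non-negative. Hence $-(\lambda+\omega)y_v\le y_v'\le 2\rho_ny=p'$, and
\begin{equation}
\label{equ:bounds}
p_0\re^{-(\lambda+\omega)(t-t_v)}\le y_v(t)\le p(t)\qquad(t_v\le t<t_v+L_v).
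\end{equation}

\begin{theorem}
\label{thm:exact}
For each $n$, the infection and recovery times have the same joint distribution in the construction as in the multigraph epidemic.
\end{theorem}

We write $\P^*$ for probabilities in either of these two processes. Two lemmas about the construction are needed. The first deals with the start of the epidemic.

\begin{lem}
\label{lem:start}
Suppose that $\lambda>\lambda_c$. Then $\liminf_{n\to\infty}\P^*(\Tn\ge\log n)>0$, and there exists $\epsilon>0$ such that $\P^*(\log n\le\Tn\le\epsilon n)\to0$ as $n\to\infty$.
\end{lem}

The second expresses the total weight in terms of the pressure. Let $I(t)$ be the number of infectives at time $t$, and define
\begin{align}
J(t)&=\rho_n\int_0^t(I(s)-1)y(s)\rd s,\label{equ:J}\\
F_\lambda(x)&=\frac1\lambda\int_0^x\Big\{(\lambda-\lambda_c)(\mu\re^{-q}-1)+\beta\big[(1+\kappa q)\re^{-q}-1\big]\Big\}\rd q.\label{equ:F}
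\end{align}
The process $J$ accounts for edges rewired from one infective to another. It is non-negative and non-decreasing, because $y=0$ when $I=0$. For $x>0$, let $\sigma_x=\inf\{t\ge0:\Lambda(t)\ge x\}$, with $\inf\emptyset=\infty$.

\begin{lem}
\label{lem:balance}
For fixed $\lambda>0$ and $x>0$,
\[
\Delta_n=\sup_{t\le\sigma_x}\left|y(t)-F_\lambda(\Lambda(t))-1_{\{\gamma>0\}}J(t)\right|\convp0\quad\mbox{as } n\to\infty,
\]
where the supremum is over all $t\ge0$ if $\sigma_x=\infty$.
\end{lem}

\section{Comparison with earlier proofs}
\label{sec:comparison}

\citet{BB22} build the graph together with the epidemic (cf.~\citealp{Neal03}) and obtain an infinite-dimensional Markov chain. They treat its early phase by a coupling with a branching process and the limit theory of \citet{Nerman81}. For the main phase they estimate the drift and variance of five kinds of jump, bound the largest degree created by rewiring, change time, and apply an approximation theorem of \citet{DN08} to two modified epidemics that bound the true one. \citet{CHY25} use the same chain. They prove existence and uniqueness for the singular limiting equations, convergence to the solution and convergence of the terminal time, and they treat the case $\kappa=1$ separately.

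None of these steps is needed here. The early phase reduces to a random walk, and the main phase to a sum of independent variables and one martingale. No degree bound is required, since a recovery removes a weight of order $1/n$ rather than a random number of edges. The gap between the two conditions of Ball and Britton is closed by the single inequality~\eqref{equ:absorb}, and $\kappa=1$ needs no special care.

Several ingredients are borrowed. The idea of using symmetry to leave the susceptible ends of edges unrevealed is that of \citet{BB22}; we leave the numbers of edges unrevealed as well. Their variables $s$, $i_E$ and $w$ correspond to $\re^{-\Lambda}$, $y\re^{-\Lambda}$ and $\frac12(np-\mu)\re^{-2\Lambda}$. Their lower bounding epidemic corresponds to discarding $J$, as we do in proving Theorem~\ref{thm:main}(a), and Lemma~\ref{lem:start} is the analogue of their Lemma 2.1. Exponential thresholds are due to \citet{Sellke83} and are a standard tool for final size problems; see \citet{ST85} and \citet{AB00}. Passing from a multigraph to a simple graph by conditioning is also standard; see, for example, \citet{JLW14}. For deterministic models without rewiring, an equivalence between Poisson network and mass action epidemics is pointed out by \citet{Rempala23}. We are not aware of an earlier version of Theorem~\ref{thm:exact}.

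\section{Heuristic argument for the criterion}
\label{sec:heuristic}

Take $\lambda=\lambda_c$ and $\gamma>0$, and consider an individual infected when the pressure is $q$. About $n\re^{-q}$ susceptibles remain. By~\eqref{equ:pressure}, rewiring has raised the mean number of edges to each of them to about $\mu(1+\kappa q)/n$. The reproduction number has thus changed from $1$ to about $(1+\kappa q)\re^{-q}$. If $\kappa\le1$ this is less than $1$ for all $q>0$. If $\kappa>1$ it exceeds $1$ for small $q$, so the epidemic makes itself supercritical as it spreads.

This ignores edges rewired from one infective to another. When $\gamma>0$ there are few of these, because a nearly critical epidemic is slow and most of those infected have already recovered. When $\gamma=0$ nobody recovers, which is why the criterion for the SI model is different.

\section{Proofs}
\label{sec:proofs}

We begin by reducing Theorem~\ref{thm:main} to statements about the multigraph. If $X\sim{\rm Po}(p_0)$ then $\P(X=1\mid X\le1)=\mu/n$ and $\pi_n=\P(X\ge2)\le p_0^2/2$. The multigraph can therefore be obtained from $G(n,\mu/n)$ as follows. Select each pair with probability $\pi_n$, independently of everything else, and replace the number of edges on each selected pair by an independent copy of $X$ conditioned on $X\ge2$. The probability that no pair is selected is $(1-\pi_n)^{n(n-1)/2}\ge\re^{-\mu^2/4}-o(1)$. Hence there is a constant $C$ such that, for all large $n$ and all sets $A$,
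\begin{equation}
\label{equ:transfer1}
\P(\Tn\in A)\le C\,\P^*(\Tn\in A).
\end{equation}

Next, run the two epidemics with the same infectious periods, and with the same clocks and rewiring choices for the edges that start on unselected pairs. An edge does nothing until one of its ends is infected. So the two final sizes agree if the epidemic on $G(n,\mu/n)$ infects no member of a selected pair. That epidemic is independent of the selection, and a set of fewer than $\log n$ individuals meets at most $n\log n$ pairs. Thus
\begin{equation}
\label{equ:transfer2}
\P(\Tn<\log n)\le\P^*(\Tn<\log n)+\pi_n\, n\log n=\P^*(\Tn<\log n)+o(1).
\end{equation}
By~\eqref{equ:transfer2} and Lemma~\ref{lem:start}, $\liminf_{n\to\infty}\P(\Tn\ge\log n)>0$ when $\lambda>\lambda_c$. In view of~\eqref{equ:transfer1}, parts (a) and (b) of Theorem~\ref{thm:main} will follow once we show, under their respective hypotheses, that
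\begin{equation}
\label{equ:goal}
\P^*(\log n\le\Tn\le\tau_0n)\to0\qquad\mbox{and}\qquad\P^*(\Tn\ge cn)\to0.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:exact}}

We use two standard properties of a Poisson process with finite mean measure. The first is the marking theorem and the second is immediate from the Mecke equation; see \citet{LP17}, Chapters 4 and 5.
\begin{enumerate}
\item[(i)] If the points receive independent marks, whose distribution may depend on the location of the point, then the marked points form a Poisson process.
\item[(ii)] Suppose that each point carries a time in $[0,\infty]$, and that no single finite time has positive mean measure. Given the earliest point, with time $t<\infty$, the other points are distributed as the original process restricted to times in $(t,\infty]$.
\end{enumerate}

Condition throughout on the infectious periods. In the multigraph epidemic, define $y_v$, $y$ and $p$ by~\eqref{equ:pressure} and~\eqref{equ:weights}, with $t_v$ the actual infection times. Call a pair \emph{active} if it consists of two susceptibles, or of a susceptible and an infective. Edges on other pairs never move or transmit again. We prove by induction that the following holds at each infection time $t$, conditionally on the times and identities of the infections so far.
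\begin{enumerate}
\item[($*$)] The numbers of edges on the active pairs are independent and Poisson. The mean is $p(t)$ for two susceptibles, and $y_v(t)$ for a susceptible and the infective $v$.
\end{enumerate}

This is true at time $0$. Suppose that it holds at the infection time $t_*$. From then on, suppress further infections: an edge that transmits is deleted, but its target remains susceptible. Continue $y_v$, $y$ and $p$ accordingly. This process agrees with the true one until the first transmission. In it the disease states of all individuals are deterministic, so the edges evolve independently of each other. By (i), their trajectories form a Poisson process.

Let $m_{uw}(t)$ be the mean number of edges on the pair $\{u,w\}$ at time $t\ge t_*$ in this process. For susceptibles $u,w$ and an infective $v$, the forward equations are
\[
m_{uw}'=\rho_n\sum_{z}(m_{uz}+m_{wz}),\qquad
m_{uv}'=-(\lambda+\omega)m_{uv}+\rho_n\sum_{z\ne v}m_{uz},
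\]
where $z$ ranges over the current infectives. By~\eqref{equ:pressure} and~\eqref{equ:weights}, the solution of this linear system with the initial values in ($*$) is $m_{uw}=p$ and $m_{uv}=y_v$. Each trajectory contains at most one transmission. Hence the transmissions to the different susceptibles form independent Poisson processes, each with rate $\lambda y(t)$.

Now condition on the first transmission, at time $t$ and to individual $w$, say. By (ii), the other trajectories are distributed as the Poisson process of trajectories that have not transmitted by time $t$. So the edge counts on the active pairs at time $t$ are independent and Poisson, with the means $p(t)$ and $y_v(t)$ just found. Declare $w$ infective. The deleted edge would now join two infectives, so its loss is immaterial. For each remaining susceptible $u$, the pair $\{u,w\}$ has mean $p(t)=y_w(t)$. Thus ($*$) holds at time $t$, which completes the induction.

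We have shown that after each infection, given the infections so far, the susceptibles have independent clocks with hazard rate $\lambda y(t)=\Lambda'(t)$, and the first clock to ring gives the next infection. The same is true in the construction, by the lack of memory of the thresholds. The theorem follows.

\subsection{Proof of Lemma~\ref{lem:start}}

Relabel the individuals so that $0=Q_0<Q_1<\dots<Q_{n-1}$. For $1\le j\le n-1$, let
\[
E_j=(n-j)(Q_j-Q_{j-1})\qquad\mbox{and}\qquad
\xi_j=\lambda\mu\int_0^{L_{j-1}}\re^{-(\lambda+\omega)s}\rd s.
\]
These form two independent i.i.d.\ sequences, which we extend to all $j\ge1$. The $E_j$ are exponential with mean $1$, and the $\xi_j$ have mean $R_0>1$. Choose $\epsilon>0$ with $(1-\epsilon)R_0>1$.

If $\Tn=k\le\epsilon n$, then individuals $0,\dots,k-1$ are infected and individual $k$ is not. Since $p_0\ge\mu/n$, the lower bound in~\eqref{equ:bounds} gives
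\[
\frac1n\sum_{j=1}^k\xi_j\le\Lambda(\infty)\le Q_k\le\frac{1}{(1-\epsilon)n}\sum_{j=1}^kE_j.
\]
Hence $W_k\le0$, where $W_k=\sum_{j=1}^k[(1-\epsilon)\xi_j-E_j]$. This random walk has positive drift and its law does not depend on $n$. As $W_k\to\infty$ almost surely, the probability that $W_k\le0$ for some $k\ge\log n$ tends to $0$, which proves the second assertion. Also, with positive probability a random walk with positive drift satisfies $W_k>0$ for all $k\ge1$. On that event $\Tn>\epsilon n$, which proves the first assertion.

\subsection{Proof of Lemma~\ref{lem:balance}}

Sum~\eqref{equ:weights} over the infectives and integrate, adding the weight gained at infections and subtracting that lost at recoveries. Since $\Lambda(t_v)=Q_v$, this gives the balance equation
\begin{equation}
\label{equ:balance}
y(t)=G_n(\Lambda(t))-\frac{\lambda+\omega+\gamma}{\lambda}\Lambda(t)+J(t)-M(t),
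\end{equation}
where
\[
G_n(q)=\sum_{v:Q_v\le q}\left(p_0+\frac{2\rho_n}{\lambda}Q_v\right),\qquad
M(t)=\sum_{v:t_v+L_v\le t}y_v\big((t_v+L_v)-\big)-\gamma\int_0^ty(s)\rd s.
\]

Given the thresholds and the recoveries so far, each infective recovers at rate $\gamma$. So $M(t\wedge\sigma_x)$ is a martingale, whose quadratic variation is the sum of its squared jumps. There are at most $n$ jumps, and by~\eqref{equ:bounds} each is at most $p_0+2\rho_nx/\lambda$. Doob's inequality gives
\[
\E\Big[\sup_{t\le\sigma_x}M(t)^2\Big]\le4n\left(p_0+\frac{2\rho_nx}{\lambda}\right)^2\to0.
\]

Let $N(q)$ be the number of individuals $v$ with $Q_v\le q$. By the law of large numbers,
\begin{equation}
\label{equ:lln}
\frac{N(q)}{n}\convp1-\re^{-q}\qquad\mbox{and}\qquad
G_n(q)\convp\frac1\lambda\int_0^q(\lambda\mu+2\alpha\omega r)\re^{-r}\rd r.
\end{equation}
The convergence is uniform on $[0,x]$, because the functions are monotone and the limits are continuous. If $\gamma=0$ then $I(s)=N(\Lambda(s))$, so, uniformly in $t\le\sigma_x$,
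\[
J(t)=\frac{\rho_n}{\lambda}\int_0^{\Lambda(t)}(N(q)-1)\rd q
=\frac{\alpha\omega}{\lambda}\int_0^{\Lambda(t)}(1-\re^{-q})\rd q+o_p(1).
\]
The lemma follows on substituting these estimates into~\eqref{equ:balance}, since by~\eqref{equ:kappa}, \eqref{equ:F} and $\lambda_c\mu=\lambda_c+\omega+\gamma$,
\begin{equation}
\label{equ:Fprime}
\lambda F_\lambda'(q)=(\lambda\mu+2\alpha\omega q)\re^{-q}-(\lambda+\omega+\gamma)+1_{\{\gamma=0\}}\alpha\omega(1-\re^{-q}).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

We prove~\eqref{equ:goal} using the construction. Note that $\Tn\ge N(x)$ if $\sigma_x<\infty$, and $\Tn\le N(x)$ if $\sigma_x=\infty$.

\medskip
(a) Fix $\lambda>\lambda_c$ and let $x_0=\log\min(\kappa,\mu)$, so that $\tau_0=1-\re^{-x_0}$. For $0<q\le x_0$ we have $\mu\re^{-q}\ge1$ and $\re^q-1<q\re^q\le\kappa q$, so the integrand in~\eqref{equ:F} is positive. Hence we can fix $x>x_0$ with $F_\lambda>0$ on $(0,x]$. Take $\epsilon$ as in Lemma~\ref{lem:start}, reduced if necessary so that $\epsilon<x$, and let $\eta>0$ be the minimum of $F_\lambda$ on $[\epsilon,x]$. By the two lemmas and~\eqref{equ:lln}, with high probability
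\[
\Tn\notin[\log n,\epsilon n],\qquad \Delta_n\le\eta/2,\qquad N(\epsilon)\le\epsilon n\qquad\mbox{and}\qquad N(x)>\tau_0n.
\]
Suppose that these four events occur and that $\Tn\ge\log n$. Then $\Tn>N(\epsilon)$, so $\sigma_\epsilon<\infty$. Since $J\ge0$, we have $y(t)\ge\eta/2$ for $\sigma_\epsilon\le t<\sigma_x$. The pressure therefore grows at rate at least $\lambda\eta/2$ until it reaches $x$. Thus $\sigma_x<\infty$ and $\Tn\ge N(x)>\tau_0n$. This proves the first limit in~\eqref{equ:goal}.

\medskip
(b) Fix $x\in(0,c)$, small enough that $2\alpha\omega x\le\gamma$ if $\gamma>0$, and let $F_\lambda^*$ be the maximum of $F_\lambda$ on $[0,x]$. As $\kappa\le1$, we have $(1+\kappa q)\re^{-q}<1$ for all $q>0$. So $F_{\lambda_c}(x)<0$ and $F_{\lambda_c}^*=0$. By continuity in $\lambda$, there exists $\lambda_1>\lambda_c$ such that
\begin{equation}
\label{equ:negative}
F_\lambda(x)+F_\lambda^*<0\qquad(\lambda_c<\lambda<\lambda_1).
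\end{equation}
Fix such a $\lambda$. On the event $\{\sigma_x<\infty\}$, let $y^*=\sup_{t\le\sigma_x}y(t)$ and $J^*=1_{\{\gamma>0\}}J(\sigma_x)$, both of which are finite. If $\gamma>0$ then, by~\eqref{equ:J},
\begin{equation}
\label{equ:absorb}
J^*\le y^*\rho_n\int_0^{\sigma_x}I(s)\rd s\le y^*\rho_n\sum_{v:Q_v\le x}L_v,
\end{equation}
and the law of large numbers gives
\[
\rho_n\sum_{v:Q_v\le x}L_v\convp\frac{\alpha\omega(1-\re^{-x})}{\gamma}<\frac12.
\]
If $\gamma=0$ then $J^*=0$. In either case, outside an event whose probability tends to $0$, $\sigma_x<\infty$ implies that
\[
2J^*\le y^*\le F_\lambda^*+J^*+\Delta_n.
\]
Then $J^*\le F_\lambda^*+\Delta_n$, and consequently
\[
0\le y(\sigma_x)\le F_\lambda(x)+J^*+\Delta_n\le F_\lambda(x)+F_\lambda^*+2\Delta_n.
\]
By~\eqref{equ:negative} and Lemma~\ref{lem:balance}, the right-hand side is negative with high probability. Hence, with high probability, $\sigma_x=\infty$ and $\Tn\le N(x)<cn$. This proves the second limit in~\eqref{equ:goal} and completes the proof of Theorem~\ref{thm:main}.

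\begin{rmk}
\label{rmk:SI}
For $\gamma=0$ and $\lambda>\lambda_c$ the argument identifies the final size. By~\eqref{equ:Fprime}, $\re^qF_\lambda'(q)$ is concave and is positive at $0$, and $F_\lambda'$ has a negative limit at infinity. So $F_\lambda$ is positive on $(0,x^*)$ and negative on $(x^*,\infty)$, for some $x^*>0$. For $x<x^*$, the proof of (a) shows that with high probability a major outbreak has $\sigma_x<\infty$. For $x>x^*$ we have $\sigma_x=\infty$ with high probability, as otherwise $0\le y(\sigma_x)\le F_\lambda(x)+\Delta_n$. Thus, given a major outbreak, $\Tnbar\convp\tau=1-\re^{-x^*}$. The equation $F_\lambda(x^*)=0$ reads
\[
(\lambda\mu+\alpha\omega)\tau+\big[\lambda+\omega(1-\alpha)+2\alpha\omega(1-\tau)\big]\log(1-\tau)=0,
\]
which recovers Theorem 2.5(b) of \citet{BB22}.
\end{rmk}

\section{Concluding comments}
\label{sec:conc}

On a Poisson multigraph, the epidemic with preventive rewiring is exactly a homogeneously mixing epidemic in which the initial weight of an infective is an affine function of its threshold. The criterion for a discontinuity compares this growth in weight with the depletion of susceptibles.

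We have not considered the temporal law of large numbers of \citet{BB22}, nor the limit of $\Tnbar$ when $\gamma>0$, which \citet{CHY25} obtain for $\kappa\le1$. That limit requires the asymptotic value of $J$, whereas Theorem~\ref{thm:main} needs only bounds on it. The construction relies on independent Poisson edge counts, so it does not apply to a general configuration model. Since it is exact, it may be useful at $\lambda=\lambda_c$, where \citet{CHMY26} conjecture that, when $\gamma>0$ and $\kappa>1$, an outbreak of size proportional to $n$ has probability of order $n^{-1/3}$.

\begin{thebibliography}{99}

\bibitem[Andersson and Britton(2000)]{AB00}
Andersson, H. and Britton, T. (2000)
{\it Stochastic Epidemic Models and Their Statistical Analysis}.
Springer, New York.

\bibitem[Ball and Britton(2022)]{BB22}
Ball, F. and Britton, T. (2022)
Epidemics on networks with preventive rewiring.
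{\sl Random Structures Algorithms} {\bf 61}, 250--297.
Results are numbered as in {\sl arXiv}:2008.06375 (August 2020).

\bibitem[Britton et al.(2016)]{BJS16}
Britton, T., Juher, D. and Salda\~na, J. (2016)
A network epidemic model with preventive rewiring: comparative analysis of the initial phase.
{\sl Bull.~Math.~Biol.} {\bf 78}, 2427--2454.

\bibitem[Chen et al.(2025)]{CHY25}
Chen, W., Hou, Y. and Yao, D. (2025)
SIR epidemics on evolving Erd\H{o}s-R\'enyi graphs.
{\sl ALEA, Lat.~Am.~J.~Probab.~Math.~Stat.} {\bf 22}, 245--282.

\bibitem[Chen et al.(2026)]{CHMY26}
Chen, W., Hou, H., Ma, R. and Yao, D. (2026)
Susceptible-infected epidemics on evolving graphs at critical infection rate.
{\sl arXiv}:2603.03009.

\bibitem[Darling and Norris(2008)]{DN08}
Darling, R.W.R. and Norris, J.R. (2008)
Differential equation approximations for Markov chains.
{\sl Probability Surveys} {\bf 5}, 37--79.

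\bibitem[Durrett and Yao(2022)]{DY22}
Durrett, R. and Yao, D. (2022)
Susceptible-infected epidemics on evolving graphs.
{\sl Electron.~J.~Probab.} {\bf 27}, paper 110.

\bibitem[Janson et al.(2014)]{JLW14}
Janson, S., Luczak, M. and Windridge, P. (2014)
Law of large numbers for the SIR epidemic on a random graph with given degrees.
{\sl Random Structures Algorithms} {\bf 45}, 726--763.

\bibitem[Jiang et al.(2019)]{JKYJD19}
Jiang, Y., Kassem, R., York, G., Junge, M. and Durrett, R. (2019)
SIR epidemics on evolving graphs.
{\sl arXiv}:1901.06568.

\bibitem[Last and Penrose(2017)]{LP17}
Last, G. and Penrose, M. (2017)
{\it Lectures on the Poisson Process}.
Cambridge University Press, Cambridge.

\bibitem[Leung et al.(2018)]{LBSB18}
Leung, K.Y., Ball, F., Sirl, D. and Britton, T. (2018)
Individual preventive social distancing during an epidemic may have negative population-level outcomes.
{\sl J.~R.~Soc.~Interface} {\bf 15}, 20180296.

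\bibitem[Neal(2003)]{Neal03}
Neal, P. (2003)
SIR epidemics on a Bernoulli random graph.
{\sl J.~Appl.~Prob.} {\bf 40}, 779--782.

\bibitem[Nerman(1981)]{Nerman81}
Nerman, O. (1981)
On the convergence of supercritical general (C-M-J) branching processes.
{\sl Z.~Wahrscheinlichkeitsth.} {\bf 57}, 365--395.

\bibitem[Rempala(2023)]{Rempala23}
Rempala, G.A. (2023)
Equivalence of mass action and Poisson network SIR epidemic models.
{\sl arXiv}:2310.13866.

\bibitem[Scalia-Tomba(1985)]{ST85}
Scalia-Tomba, G. (1985)
Asymptotic final-size distribution for some chain-binomial processes.
{\sl Adv.~Appl.~Prob.} {\bf 17}, 477--495.

\bibitem[Sellke(1983)]{Sellke83}
Sellke, T. (1983)
On the asymptotic distribution of the size of a stochastic epidemic.
{\sl J.~Appl.~Prob.} {\bf 20}, 390--394.

\end{thebibliography}
\end{document}
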